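\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]
\numberwithin{equation}{section}
\newcommand{\ba}{\backslash}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{On $3$-connected Sets in Matroids and Chordless Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matroid connectivity, $3$-connected set, chordless graph}
\subjclass[2020]{05B35}

\begin{abstract}
Answering a question of Whittle, Boros and Oxley showed that a matroid that is
minor-minimal with a given $3$-connected set $Z$, where $|Z|\geq 4$, has no more
than $3|Z|-4$ elements, and they determined when equality holds. This paper gives
a short proof of both results. The elements outside $Z$ are shown to be the edges
of a simple graph on $Z$ in which no cycle has a chord. The bound and the extremal
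matroids are then read off from this graph.
\end{abstract}

\maketitle

\section{Introduction}

We use the notation and terminology of \cite{Ox}. Tutte's definition \cite{Tutte}
of a $k$-connected matroid was extended to subsets of the ground set by Brettell
et al.\ \cite{Bjosw}. They call a set $Z$ in a matroid $M$ \textit{$k$-connected}
if every subset $A$ of $E(M)$ satisfies
$$\lambda(A)\geq \min\{|Z\cap A|,|Z-A|,k-1\}.$$
Whittle asked how large $M$ can be when $Z$ is $k$-connected in $M$ but in no
proper minor of $M$, and which matroids are largest (see \cite{Bo}).

Related problems, in which the restriction $M|Z$ must be preserved, were studied
by Lemos and Oxley \cite{Lo1} and by Lemos, Oxley, and Reid \cite{Lor}. The next
result, from \cite{Lo2}, yields the bound for $k=3$ in the special case that $Z$
is a basis. It will not be used here.

\begin{theorem}
Let $B$ be a basis of a $3$-connected matroid $M$ with $r(M)\geq 4$. If there is
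no $e$ in $E(M)-B$ for which $M\ba e$ is $3$-connected, then
$|E(M)|\leq 3r(M)-4$.
\end{theorem}

Boros and Oxley \cite[Theorem~1.3]{Bo} answered Whittle's question for $k=3$. To
describe their extremal matroids, let $P=(p_1,p_2,\ldots,p_k)$ be a partition of
an integer $k\geq 2$, padded with zeros. Choose a function $t$ from
$\{3,4,\ldots,k+2\}$ to $\{1,2,\ldots,k\}$ that takes each value $s$ exactly $p_s$
times. Start with a copy of $U_{2,k+2}$ on $\{z_1,z_2,e_1,\ldots,e_k\}$. For each
$i$ in $\{3,4,\ldots,k+2\}$, take the generalized parallel connection, across
$\{z_1,z_2,e_{t(i)}\}$, with a copy of $M(K_4)$ whose other triangles are
$$\{z_1,a_i,z_i\},\quad \{z_2,b_i,z_i\},\quad\text{and}\quad
\{a_i,b_i,e_{t(i)}\}.$$
Deleting $e_1,e_2,\ldots,e_k$ gives the matroid $N_P$. It is simple, it has $3k+2$
elements, and $\{z_1,z_2,\ldots,z_{k+2}\}$ is a basis of it.

\begin{theorem}
\label{main}
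Let $Z$ be a set that is $3$-connected in a matroid $M$ but in no proper minor of
$M$. When $|Z|\leq 3$, the ground set of $M$ is $Z$. When $|Z|\geq 4$,
$$|E(M)|\leq 3|Z|-4,$$
with equality precisely when, for some partition $P$ of an integer $k\geq 2$, there
is an isomorphism from $M$ or $M^*$ to $N_P$ that maps $Z$ onto
$\{z_1,z_2,\ldots,z_{k+2}\}$.
\end{theorem}

The proof in \cite{Bo}, which appears to be the only previous one, uses the
Cunningham--Edmonds decomposition, a case analysis for $|Z|=4$, and an induction on
$|Z|$ that relies on Tutte's Triangle Lemma and on theorems of Leo, of Akkari and
Oxley, and of Oxley and Wu. The purpose of this paper is to give a proof that needs
none of these. Apart from elementary facts, we quote only Theorems~\ref{tutte}
and~\ref{bixby} below, two textbook results that are also used in \cite{Bo}.

We keep, and reprove, two observations from \cite{Bo}: the matroid $M$ is
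$3$-connected, and Bixby's Lemma puts each element outside $Z$ in a triangle or a
triad with two members of $Z$. Such an element can be viewed as an edge joining
these two members, as Boros and Oxley do for triangles at the end of their case
$|Z|=4$. The new step is to form this graph for every $Z$, using triangles and
triads together, and to show that none of its cycles has a chord. This reduces the
bound to an elementary fact about graphs.

\section{Preliminaries}

This section collects the tools for the proof. For a matroid $M$ with ground set
$E$, recall that
$$\lambda(A)=r(A)+r(E-A)-r(M)=r(A)+r^*(A)-|A|.$$
Thus $M$ and $M^*$ have the same $3$-connected sets. If $N$ is a minor of $M$, then
$\lambda_N(A\cap E(N))\leq\lambda_M(A)$ \cite[Corollary~8.2.5]{Ox}, so a set that
is $3$-connected in $N$ is $3$-connected in $M$. Hence the minimality in
Theorem~\ref{main} need only be tested on single-element deletions and
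contractions. Recall too that a $3$-connected matroid with at least four elements is
simple and cosimple, and that its single-element deletions and contractions are
connected.

The next two results are due to Tutte \cite[6.5]{Tutte} and Bixby \cite{Bix} (see
also \cite[Theorem~4.3.1 and Lemma~8.7.3]{Ox}).

\begin{theorem}
\label{tutte}
If $e$ is an element of a connected matroid $M$, then $M\ba e$ or $M/e$ is
connected. Hence every subset of $E(M)$ is the ground set of a connected minor of
$M$.
\end{theorem}

\begin{theorem}
\label{bixby}
Let $e$ be an element of a $3$-connected matroid $M$. In at least one of $M/e$ and
$M\ba e$, every $2$-separation has a side with exactly two elements.
\end{theorem}

The following is a standard consequence of submodularity.

\begin{lemma}
\label{loss}
Let $N$ be a minor of $M$, and let $X\subseteq E(N)$. If
$\lambda_N(X)=\lambda_M(X)$, then $\lambda_N(A)=\lambda_M(A)$ for all
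$A\subseteq X$.
\end{lemma}

\begin{proof}
Write $N=M/C\ba D$. For $A\subseteq E(N)$, the difference
$\lambda_M(A)-\lambda_N(A)$ equals
$$[r(A)+r(C)-r(A\cup C)]+[r^*(A)+r^*(D)-r^*(A\cup D)].$$
By submodularity, each bracket is non-negative and does not decrease as $A$ grows.
As the sum vanishes at $X$, it vanishes on all subsets of $X$.
\end{proof}

A \textit{triangle graph} of $M$ is a loopless graph whose vertex set and edge set
are disjoint subsets of $E(M)$ and in which each edge, together with its two ends,
is a triangle of $M$. For example, $N_P$ has $K_{2,k}$ as a triangle graph, where
$a_i$ joins $z_1$ to $z_i$, and $b_i$ joins $z_2$ to $z_i$.

\begin{lemma}
\label{ring}
Let $H$ be a triangle graph of a simple matroid $M$, and let $(X,Y)$ be a partition
of $E(M)$ with $\lambda(X)\leq 1$. If two vertices of $H$ are adjacent or lie on a
common cycle, then both are in $\cl(X)$ or both are in $\cl(Y)$.
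\end{lemma}

\begin{proof}
Every triangle has two elements in one of $X$ and $Y$, and so is spanned by that
set. Label each edge of $H$ by a member of $\{X,Y\}$ that spans its triangle. It
suffices to show that no cycle carries both labels. On such a cycle, the label
would change at two distinct vertices, and both would lie in $\cl(X)\cap\cl(Y)$.
This is impossible, because $M$ is simple and, by submodularity,
$r(\cl(X)\cap\cl(Y))\leq\lambda(X)\leq 1$.
\end{proof}

We call a cycle of a triangle graph \textit{independent} or \textit{dependent}
according as its edge set is independent or dependent in $M$. The next lemma is a
case of Zaslavsky's description of frame matroids \cite{Zas}. It is needed only to
identify the extremal matroids, and we include its proof.

\begin{lemma}
\label{frame}
Let $Z$ be a basis of $M$, and suppose $M$ has a triangle graph with vertex set $Z$
and edge set $E(M)-Z$. For $X\subseteq E(M)$, consider the spanning subgraph with
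edge set $X-Z$. Let $b(X)$ be the number of its components that have no vertex in
$X$ and no independent cycle. Then $r(X)=|Z|-b(X)$.
\end{lemma}

\begin{proof}
Take a component with vertex set $V$, and let $X_V$ consist of the members of $X$
that are vertices or edges of it. As $X_V\subseteq\cl(V)$ and the sets $V$ partition
a basis, $r(X)=\sum_V r(X_V)$. The edge set $T$ of a spanning tree of the component,
together with any one vertex in $V$, spans $V$ in $M$. Hence $T$ is independent, and
$r(X_V)=|V|$ if $X_V$ spans a member of $V$. The latter occurs if $X_V$ contains a
vertex. It also occurs if $X_V$ contains an independent cycle, since the edges of
such a cycle span the same flat as its vertices. In the remaining case, each member
of $X_V-T$ completes a dependent cycle with $T$, so $r(X_V)=|T|=|V|-1$.
\end{proof}

A simple graph is \textit{chordless} if none of its cycles has a chord. The
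\textit{paw} is a $3$-cycle with a pendant edge, and the \textit{bowtie} consists of
two $3$-cycles with one common vertex. The bound in the next lemma goes back to
P\'osa, and the longest-path argument to Czipszer (see \cite{Gou}). For the
$2$-connected case, see Dirac \cite{Dir} and Plummer \cite{Plu}.

\begin{lemma}
\label{graph}
Let $G$ be a chordless graph with $n\geq 4$ vertices and at least $2n-4$ edges. Then
$G$ is $K_{2,n-2}$, the paw, or the bowtie. In particular, $G$ is connected and has
exactly $2n-4$ edges.
\end{lemma}

\begin{proof}
When $n=4$, five edges would give a $4$-cycle with a chord, and the graphs with four
edges are $K_{2,2}$ and the paw. Let $n\geq 5$, and let $v$ be an end of a longest
path. All neighbors of $v$ are on this path, so three neighbors would give a cycle
with a chord. Thus $v$ has degree at most two. By induction, $G-v$ is one of the
listed graphs, and so $v$ has exactly two neighbors, $x$ and $y$. Every path from
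$x$ to $y$ in $G-v$ is induced, since it extends through $v$ to a cycle.

Suppose $G-v=K_{2,n-3}$. Two adjacent vertices of this graph are joined by a path of
length three, and two vertices in a class of size at least three are joined by a
path of length four. Neither path is induced. Hence $\{x,y\}$ is a vertex class, and
$G=K_{2,n-2}$.

Suppose $G-v$ is the paw or the bowtie. In these graphs, a vertex of degree two is
joined to each other vertex by a path that uses two edges of a $3$-cycle. Thus
neither $x$ nor $y$ has degree two in $G-v$. Hence $G-v$ is the paw, $xy$ is its
pendant edge, and $G$ is the bowtie.
\end{proof}

\section{Minor-minimal matroids and their graphs}

This section contains the proof of Theorem~\ref{main}. First we check that every
$N_P$ satisfies the hypothesis of that theorem, so the bound is sharp.

\begin{lemma}
\label{sharp}
The set $Z=\{z_1,z_2,\ldots,z_{k+2}\}$ is $3$-connected in $N_P$ but in no proper
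minor of $N_P$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a partition of $E(N_P)$ with $\lambda(X)\leq 1$. Every two vertices
of $K_{2,k}$ lie on a common cycle, so Lemma~\ref{ring} shows that $Z-\cl(X)$ and
$Z-\cl(Y)$ cannot both be non-empty. Thus we may assume that $X$ spans $N_P$. As
$N_P$ is simple, $\lambda(X)=r(Y)=|Y|\geq |Z-X|$. Hence $Z$ is $3$-connected.

In $N_P/a_i$, the set $\{z_1,z_i\}$ has rank one. In $N_P\ba a_i$, the set
$\{z_2,b_i,z_i\}$ has rank two and its complement is spanned by $Z-z_i$. In each
case, the set has connectivity at most one and contains exactly two members of $Z$.
Thus $Z$ is $3$-connected in neither minor. The same holds for $b_i$ by symmetry.
\end{proof}

\begin{lemma}
\label{three}
If $Z$ is $3$-connected in $M$ but in no proper minor of $M$, then $M$ is
$3$-connected.
\end{lemma}

\begin{proof}
Suppose not, and take a $j$-separation $(X,Y)$ of $M$ with $j$ least. Then
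$j\in\{1,2\}$ and $\lambda(X)=j-1$. As $Z$ is $3$-connected, we may assume that
$Z\cap Y$ is contained in a $(j-1)$-element subset $Y_0$ of $Y$. If $j=1$, let
$N=M|X$. If $j=2$, then $M$ is connected, and we use Theorem~\ref{tutte} to choose a
connected minor $N$ on $X\cup Y_0$. In both cases, $N$ is a proper minor of $M$ that
contains $Z$, and $\lambda_N(X)=j-1$. By Lemma~\ref{loss}, $\lambda_N$ and
$\lambda_M$ agree on the subsets of $X$. Since $|Y_0|\leq 1$, each partition of
$E(N)$ into two sets has a side contained in $X$. Thus $Z$ is $3$-connected in $N$,
a contradiction.
\end{proof}

The next result gives both the bound and the extremal matroids.

\begin{theorem}
\label{big}
Let $Z$ be $3$-connected in $M$ but in no proper minor of $M$. Suppose $|Z|=n\geq 4$
and $|E(M)|\geq 3n-4$. Then the elements of $M$ can be labeled so that
$Z=\{z_1,z_2,\ldots,z_n\}$ and $M$ or $M^*$ is $N_P$ for some partition $P$ of $n-2$.
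\end{theorem}

\begin{proof}
Let $E=E(M)$. Then $|E|\geq 8$ and, by Lemma~\ref{three}, $M$ is $3$-connected. For
$e$ in $E-Z$, the matroids $M/e$ and $M\ba e$ are connected, but $Z$ is
$3$-connected in neither. Thus each has a $2$-separation with at least two members
of $Z$ on each side.

By Theorem~\ref{bixby}, we can give each $e$ in $E-Z$ one of the colors red and blue
so that every $2$-separation of $M/e$ has a $2$-element side when $e$ is red, and
every $2$-separation of $M\ba e$ has a $2$-element side when $e$ is blue. If $e$ is
red, it follows that $\lambda_{M/e}(\{x,y\})=1$ for some distinct $x$ and $y$ in $Z$.
As $M/e$ is cosimple, $r_{M/e}(\{x,y\})=1$, so $\{e,x,y\}$ is a triangle of $M$.
Dually, if $e$ is blue, then $M$ has a triad $\{e,x,y\}$ with $x,y\in Z$.

Choose one such pair $\{x,y\}$ for each $e$, and let $G$ be the graph with vertex
set $Z$ and edge set $E-Z$ in which $e$ joins $x$ and $y$. The red edges form a
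triangle graph $R$ of $M$. Replacing $M$ by $M^*$ preserves $G$ and interchanges the
colors.

\begin{sublemma}
\label{color}
Edges of $G$ with a common end have the same color.
\end{sublemma}

Suppose a red edge $e$ and a blue edge $f$ share an end. By orthogonality, they share
both ends, say $x$ and $y$. In $M/e$, the set $\{f,x,y\}$ is a triad in which $x$ and
$y$ are parallel, so $\lambda_{M/e}(\{f,x,y\})\leq 2+2-3=1$. As $|E|\geq 8$, this
gives a $2$-separation of $M/e$ with no $2$-element side. But $e$ is red, so
\ref{color} holds.

\begin{sublemma}
\label{split}
If $e$ is a red edge with ends $x$ and $y$, then $M\ba e$ has a $2$-separation
$(X,Y)$ with $y\notin\cl(X)$ and $x\notin\cl(Y)$.
\end{sublemma}

Take a $2$-separation $(X,Y)$ of $M\ba e$ with $x\in X$. Neither side spans $e$,
otherwise adding $e$ to that side gives a $2$-separation of $M$. Thus neither side
spans both $x$ and $y$, and \ref{split} follows.

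\begin{sublemma}
\label{chordless}
$G$ is simple and chordless.
\end{sublemma}

Otherwise $G$ has an edge $e$ whose ends are adjacent in $G\ba e$ or lie on a common
cycle of $G\ba e$. By \ref{color} and duality, we may assume that all edges in the
component of $G$ containing $e$ are red. Then Lemma~\ref{ring}, applied to $R\ba e$
and $M\ba e$, contradicts \ref{split}. Hence \ref{chordless} holds.

\medskip

As $G$ has at least $2n-4$ edges, Lemma~\ref{graph} now shows that $|E|=3n-4$ and
that $G$ is $K_{2,n-2}$, the paw, or the bowtie. It remains to identify $M$. Since
$G$ is connected, we may assume, by \ref{color} and duality, that all of its edges
are red. Then $Z$ spans $M$.

\begin{sublemma}
\label{basis}
$Z$ is a basis of $M$.
\end{sublemma}

Suppose $Z$ contains a circuit $C$. Then $|C|\geq 3$, and no flat omits exactly one
element of $C$. Let $x$ be a vertex of $G$ of maximum degree. It has at least $n-2$
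neighbors, so it has a neighbor $y$ in $C$. Let $e$ be the edge joining $x$ and $y$,
and take $(X,Y)$ as in \ref{split}. By Lemma~\ref{ring}, each edge other than $e$ has
both ends in $\cl(X)$ or both ends in $\cl(Y)$.

Since $x\notin\cl(Y)$, the flat $\cl(X)$ contains $x$ and all of its neighbors except
$y$. This flat omits $y$, so it omits a second element $w$ of $C$. Then $w$ is
neither $x$ nor a neighbor of $x$. Therefore $G$ is $K_{2,n-2}$, and $\{x,w\}$ is one
of its vertex classes. Since $w\notin\cl(X)$, the flat $\cl(Y)$ contains $w$ and all
of its neighbors. Thus $Z-\cl(Y)=\{x\}$, so $x\notin C$. As $x$ was arbitrary, $C$
contains no vertex of maximum degree. But $w$ is such a vertex. This contradiction
proves \ref{basis}.

\medskip

Suppose $G$ is the paw or the bowtie. Then it has a $3$-cycle containing two vertices
$u$ and $v$ of degree two. Let $X$ consist of $u$, $v$, and the three edges of this
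cycle. Then $r(X)=3$, and $Z-\{u,v\}$ spans $E-X$. By \ref{basis},
$\lambda(X)\leq 3+(n-2)-n=1$, so $(X,E-X)$ is a $2$-separation of $M$, a
contradiction.

Hence $G=K_{2,n-2}$. Label its vertex classes $\{z_1,z_2\}$ and $\{z_3,\ldots,z_n\}$,
and let $a_i$ and $b_i$ be the edges joining $z_i$ to $z_1$ and $z_2$, respectively.
The cycles of $G$ have the edge sets $Q_{ij}=\{a_i,b_i,a_j,b_j\}$ with $i\neq j$. Write
$i\sim j$ if $i=j$ or $Q_{ij}$ is dependent. To see that $\sim$ is transitive, let
$h\sim i\sim j$ with $h$, $i$, and $j$ distinct. By Lemma~\ref{frame}, any three edges
of $G$ are independent, so $\{a_h,a_i,b_i,a_j\}$ spans $b_h$ and $b_j$. Thus
$Q_{hi}\cup Q_{ij}$ has rank at most four and is the edge set of a connected graph on
five vertices. By Lemma~\ref{frame} again, it contains no independent cycle, so
$h\sim j$.

Let $P$ list the sizes of the equivalence classes of $\sim$, and construct $N_P$ from
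a function $t$ for which $t(i)=t(j)$ exactly when $i\sim j$. Consider $Q_{ij}$ in this
construction just before $e_1,\ldots,e_{n-2}$ are deleted. If $t(i)=t(j)$, then
$Q_{ij}$ is spanned by $\{a_i,a_j,e_{t(i)}\}$, so it is dependent. Otherwise $Q_{ij}$
spans $e_{t(i)}$ and $e_{t(j)}$, hence $z_1$ and $z_2$, and hence $z_i$ and $z_j$, so
it is independent. Thus $M$ and $N_P$ both have $Z$ as a basis and $G$ as a triangle
graph, and they have the same independent cycles. By Lemma~\ref{frame}, $M=N_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $|Z|\leq 3$. By Lemma~\ref{three} and Theorem~\ref{tutte}, $M$ has a connected
minor $N$ with ground set $Z$. As $\min\{|Z\cap A|,|Z-A|\}\leq 1$ for all $A$, the set
$Z$ is $3$-connected in $N$. Hence $M=N$.

Now suppose $|Z|\geq 4$. When $P$ is a partition of $|Z|-2$, the matroid $N_P$ has
exactly $3|Z|-4$ elements. The bound and the characterization of equality therefore
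follow from Theorem~\ref{big}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bix} R. E. Bixby, A simple theorem on $3$-connectivity,
\textit{Linear Algebra Appl.} \textbf{45} (1982), 123--126.

\bibitem{Bo} S. Boros and J. Oxley, On $k$-connected sets in matroids,
arXiv:2610.29979 (2026).

\bibitem{Bjosw} N. Brettell, S. Jowett, J. Oxley, C. Semple, and G. Whittle, What is
a $4$-connected matroid?, \textit{Electron. J. Combin.} \textbf{32} (2025).

\bibitem{Dir} G. A. Dirac, Minimally $2$-connected graphs,
\textit{J. Reine Angew. Math.} \textbf{228} (1967), 204--216.

\bibitem{Gou} R. J. Gould, Results and problems on chorded cycles: a survey,
\textit{Graphs Combin.} \textbf{38} (2022), Paper 189.

\bibitem{Lo1} M. Lemos and J. Oxley, On the $3$-connected matroids that are minimal
having a fixed spanning restriction, \textit{Discrete Math.} \textbf{218} (2000),
131--165.

\bibitem{Lo2} M. Lemos and J. Oxley, On size, circumference and circuit removal in
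$3$-connected matroids, \textit{Discrete Math.} \textbf{220} (2000), 145--157.

\bibitem{Lor} M. Lemos, J. Oxley, and T. J. Reid, On the $3$-connected matroids that
are minimal having a fixed restriction, \textit{Graphs Combin.} \textbf{16} (2000),
285--318.

\bibitem{Ox} J. Oxley, \textit{Matroid Theory}, Second edition, Oxford University
Press, New York, 2011.

\bibitem{Plu} M. D. Plummer, On minimal blocks, \textit{Trans. Amer. Math. Soc.}
\textbf{134} (1968), 85--94.

\bibitem{Tutte} W. T. Tutte, Connectivity in matroids, \textit{Canad. J. Math.}
\textbf{18} (1966), 1301--1324.

\bibitem{Zas} T. Zaslavsky, Frame matroids and biased graphs,
\textit{European J. Combin.} \textbf{15} (1994), 303--307.

\end{thebibliography}

\end{document}
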